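# The Beltrami resolvent on Sobolev spaces, without weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Plinio, Green and Wick proved quantitative Sobolev bounds for the Beltrami resolvent $(I-\mu S)^{-1}$, in the plane and on domains. We give short proofs of both of their main theorems, with improved bounds. The proofs use no weights, no principal solutions, no conformal maps and no compactness. The only singular integral estimate needed is the unweighted $L^q$ bound for $S$.

## 1. Introduction

Let $S$ be the Beurling–Ahlfors transform and let $S_\Omega=1_\Omega S1_\Omega$. Throughout,
$$\|\mu\|_\infty\le k=\frac{K-1}{K+1}<1,$$
and $C$ denotes absolute constants.

A bounded simply connected domain $\Omega$ has *Dini character at most* $\Lambda$ if $\partial\Omega$ has a $\Lambda$-bilipschitz parametrization $A:\mathbb T\to\partial\Omega$ such that the modulus of continuity $\omega$ of $A'$ satisfies $\int_0^1\omega(t)\,dt/t\le\Lambda$. With $N$ the outer unit normal and $d\ell$ arc length, put
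$$\|\Omega\|_{\mathcal B_p}^p=\int_{\partial\Omega}\int_{\partial\Omega}\frac{|N(x)-N(y)|^p}{|x-y|^p}\,d\ell(x)\,d\ell(y).$$

### Known results

The $L^q$ theory of $I-\mu S$ is developed in [Iw] and [AIS]. Sobolev coefficients were treated qualitatively in [CFMOZ] and [CMO], and by Prats [Pr] on domains with $\|\Omega\|_{\mathcal B_p}<\infty$. The best quantitative Sobolev bounds we know are the two main theorems of Di Plinio, Green and Wick [DGW].

**(A)** If $\mu\in W^{1,2}(\mathbb C)$ and $1<r<2$, the norm of $(I-\mu S)^{-1}$ on $W^{1,r}(\mathbb C)$ is bounded by a constant depending exponentially on $K$, $\|\mu\|_{W^{1,2}}$ and $1/\min\{2-r,r-1\}$. If also $\mu\in W^{1,p}(\mathbb C)$ with $p>2$, its norm on $W^{1,p}(\mathbb C)$ is at most a constant times $1+\|\mu\|_{W^{1,p}}^2$. This constant depends exponentially on $K$, $\|\mu\|_{W^{1,2}}$ and $\max\{p,1/(p-2)\}$.

**(B)** Let $2<r\le p$, $\|\Omega\|_{\mathcal B_p}<\infty$, and let $\mu\in W^{1,p}(\Omega)$ vanish off $\Omega$. Let $f$ be the principal solution of $\bar\partial f=\mu\partial f$, and put $O=f(\Omega)$ and $\mathscr O=1+\|O\|_{\mathcal B_p}+\|\Omega\|_{\mathcal B_p}$. The norm of $(I-\mu S_\Omega)^{-1}$ on $W^{1,p}(\Omega)$ is at most a constant times
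$$\mathscr O\Big[\|S_O\|_{W^{1,p}(O,\,|Jf^{-1}|^{1-p})}+\mathscr O^3\big(1+\|\mu\|_{W^{1,p}(\Omega)}^6\big)\Big].$$
The constant depends double exponentially on $K$, $p$, $1/(r-2)$, the $W^{1,2}$ and $W^{1,r}$ norms of $\mu$, and the Dini characters of $\Omega$ and $O$.

The proof of (A) in [DGW] changes variables by the principal solution. It shows that powers of its Jacobian are Muckenhoupt weights, applies weighted Sobolev estimates for $S$, and bootstraps. The proof of (B) also needs a weighted $T(1)$ theorem on domains, an extension theorem for weights, boundary estimates for Riemann maps, and the Cruz–Tolsa theorem [CT].

### Results

**Theorem 1.** *Let $\mu\in W^{1,2}(\mathbb C)$ and $L=\|D\mu\|_2$. For $s>2$ put*
$$\Gamma(s)=C\Big(K+s+\frac1{s-2}\Big)^{C}\big(1+\|\mu\|_{W^{1,2}}\big)\,e^{2sK^2L^2}.$$

*(a) If $1<r<2$ and $s=\frac{2r}{2-r}$, then $I-\mu S$ is invertible on $W^{1,r}(\mathbb C)$, and its inverse has norm at most $\Gamma(s)$.*

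*(b) If $2<p<\infty$, $\mu\in W^{1,p}(\mathbb C)$, $0<\varepsilon\le1$ and $s=\frac{p^2}{\varepsilon(p-2)}$, then $I-\mu S$ is invertible on $W^{1,p}(\mathbb C)$, and its inverse has norm at most $\Gamma(s)(1+\|\mu\|_{W^{1,p}})^{1+\varepsilon}$.*

**Theorem 2.** *Let $2<r\le p<\infty$ and $0<\varepsilon\le1$. Let $\Omega$ have Dini character at most $\Lambda$ and $\|\Omega\|_{\mathcal B_p}<\infty$, and let $\mu\in W^{1,p}(\Omega)$. Then $I-\mu S_\Omega$ is invertible on $W^{1,p}(\Omega)$, and its inverse has norm at most*
$$\exp(CX^C)\,\big(1+\|\Omega\|_{\mathcal B_p}+\|\mu\|_{W^{1,p}(\Omega)}\big)^{1+\varepsilon},$$
*where $X=K+p+\frac1{r-2}+\frac1\varepsilon+\Lambda+\|\mu\|_{W^{1,r}(\Omega)}$.*

Taking $\varepsilon=1$ gives (A) and (B) in full:

- In Theorem 1(a), $s\le 4/(2-r)$ and $1/(s-2)\le1/(r-1)$.
- In Theorem 1(b), $s=p+2+4/(p-2)$.
- In Theorem 2, $(1+\|\Omega\|_{\mathcal B_p}+\|\mu\|_{W^{1,p}})^2\le4\mathscr O^4(1+\|\mu\|_{W^{1,p}}^6)$.

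Beyond this, the exponents $2$ and $6$ drop to $1+\varepsilon$, and the image domain $O$ disappears from the bound. In particular, Theorem 2 answers the question in [DGW, §1.2] of whether a polynomial bound in the $\mathcal B_p$ norms holds.

### Method and credit

If $g-\mu Sg=h$, then $v=Sg$ solves a Beltrami equation with potential $\partial\mu$. We estimate $Dv$ by freezing coefficients, using a partition of unity in the *range* of $\mu$. We estimate $v$ itself by an $L^2$ argument on its level sets. On a domain, we first correct $v$ so that it has no jump across the boundary.

Freezing coefficients and good-$\lambda$ inequalities are classical. The chain rule computation in Lemma 3 is that of [AIS], applied here only to explicit bilipschitz maps. The logarithmic estimate in Lemma 4 is a truncated form of one used by Kangasniemi and Onninen [KO]. The frequency splitting in Proposition 5 comes from Chemin and Xu's proof of the Sobolev inequality [CX]. Pan and Zhang [PZ] extended the squared conjugate tangent into $\Omega$ to bound $S_\Omega$, and we use the same function to invert $I-\mu S_\Omega$. Estimates for elliptic systems with critical Sobolev coefficients are also studied in the recent preprint [La], which we do not use.

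## 2. Standard facts

Write $|Du|=|\partial u|+|\bar\partial u|$, which is the operator norm of the differential, and $\|u\|_{W^{1,q}}=\|u\|_q+\|Du\|_q$. Put
$$\mathcal H=\bar\partial-\mu\partial,$$
so that $|\mathcal Hu|\le|Du|$. We use the following textbook facts [AIM, GT, LL].

**The Beurling transform.** $S$ is an isometry of $L^2$ and commutes with derivatives. For $1<q<\infty$, its norm $S_q$ on $L^q$ satisfies $1\le S_q\le Cq^2/(q-1)$. If $g\in L^q$, then $\bar\partial Sg=\partial g$ as distributions. If $u,\bar\partial u\in L^q$, then $\partial u=S\bar\partial u$.

Consequently $T=(I-\mu S)^{-1}=\sum_n(\mu S)^n$ has norm at most $1/(1-k)\le K$ on $L^2$. Moreover, if $v=Sg$ and $h=g-\mu v$, then
$$\mathcal Hv=\partial h+v\,\partial\mu \tag{1}$$
on any open set where $\mu,v,h\in W^{1,2}_{\rm loc}$.

**Sobolev's inequality.** For $s>2$ let $[u]_s=\big\||\xi|^{1-2/s}\hat u\big\|_2$, with the unitary Fourier transform. Clearly $[u]_s\le C\|u\|_{W^{1,2}}$. If $1/r=1/2+1/s$ and $u\in W^{1,r}(\mathbb C)$, then
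$$\|u\|_s+[u]_s\le C\Big(s+\frac1{s-2}\Big)^C\|Du\|_r. \tag{2}$$

**Morrey's inequality.** For $p>2$, the value $u(z)$ differs from the mean of $u$ on $B(z,\rho)$ by at most $C\frac p{p-2}\rho^{1-2/p}\|Du\|_p$. That mean is at most $\rho^{-2/s}\|u\|_s$ in modulus. Taking $s=\frac{p^2}{\varepsilon(p-2)}$ and $\tau=\rho^{1-2/p}$ gives
$$\|u\|_\infty\le Cs\,\tau\|Du\|_p+\tau^{-\varepsilon}\|u\|_s\qquad(0<\tau\le1). \tag{3}$$

**The capacity inequality.** If $0\le u\in W^{1,2}(\mathbb C)$ and $\|\nabla u\|_2\le E$, then
$$|\{u>t\}|\le e^{-4\pi t^2/E^2}\,|\{u>0\}|\qquad(t>0). \tag{4}$$
Indeed, by the Pólya–Szegő inequality we may take $u$ radially decreasing. If the two sets are discs of radii $\rho\le R$, Cauchy–Schwarz gives $t\le\int_\rho^R|u'|\le E\big(\frac1{2\pi}\log\frac R\rho\big)^{1/2}$.

**The method of continuity** [GT, Theorem 5.2]. Suppose $P$ is a bounded operator on a Banach space and $\|g\|\le c\|(I-tP)g\|$ for all $g$ and all $t\in[0,1]$. Then $I-P$ is invertible, with inverse of norm at most $c$.

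Replacing $\mu$ by $t\mu$ does not increase the bounds in our theorems. So, as in [DGW], it suffices to prove boundedness and the a priori estimates.

## 3. Two estimates

### Freezing the coefficient

Fix $1<q<\infty$ and put $\kappa=1/(4KS_q)$. Call a set *good* if there is an orientation-preserving $2K$-bilipschitz map $\Phi$ of $\mathbb C$ onto itself with $|\mathcal H\Phi|\le\kappa$ almost everywhere on the set.

The basic example is $\Phi=z+c\bar z$ with $|c|\le k$, for which $\mathcal H\Phi=c-\mu$. Thus any set on which $\mu$ oscillates by at most $\kappa$ is good.

**Lemma 3.** *Let $\phi\in W^{1,1}_{\rm loc}(\mathbb C;\mathbb C)$ and $\delta>0$. Suppose $\phi^{-1}(B)$ is good for every disc $B$ of diameter $\delta$. Then for all $u\in W^{1,q}(\mathbb C)$,*
$$\|Du\|_q\le CK^6S_q\big(\|\mathcal Hu\|_q+\delta^{-1}\|u\,D\phi\|_q\big).$$

*Proof.* Suppose first that $u$ vanishes outside a good set, and write $u=U\circ\Phi$. The chain rule gives
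$$\mathcal Hu=(\partial U\circ\Phi)\,\mathcal H\Phi+(\bar\partial U\circ\Phi)\,\mathcal H\bar\Phi,\qquad |\mathcal H\bar\Phi|\ge|\partial\Phi|-|\bar\partial\Phi|\ge\frac1{2K}.$$
Since $DU\circ\Phi=0$ almost everywhere outside the good set,
$$\|\bar\partial U\|_q\le2K\|(\mathcal Hu)\circ\Phi^{-1}\|_q+2K\kappa\|\partial U\|_q .$$
As $\|\partial U\|_q\le S_q\|\bar\partial U\|_q$, the last term is at most $\frac12\|\bar\partial U\|_q$. Absorbing it and changing variables back gives $\|Du\|_q\le CK^6S_q\|\mathcal Hu\|_q$.

In general we may assume $uD\phi\in L^q$. Take a smooth partition of unity $\{\chi_j\}$ on $\mathbb C$ with $|D\chi_j|\le C/\delta$, whose supports lie in discs of diameter $\delta$ and overlap at most four times. Each $u_j=(\chi_j\circ\phi)u$ lies in $W^{1,q}$ and vanishes outside a good set. Pointwise,
$$|Du|^q\le4^q\sum_j|Du_j|^q,\qquad \sum_j|\mathcal Hu_j|^q\le\big(|\mathcal Hu|+C\delta^{-1}|u||D\phi|\big)^q .$$
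Apply the first case to each $u_j$ and sum. ∎

### Level sets

**Lemma 4.** *Let $v\in W^{1,2}(\mathbb C)$, let $\lambda,a>0$, and put $G=\{|v|>\lambda\}$. If $\|\mathcal Hv/v\|_{L^2(G)}\le a$, then*
$$|\{|v|>e^t\lambda\}|\le e^{-\pi t^2/(Ka)^2}\,|G|\qquad(t>0).$$

*Proof.* If $v,\psi\in C_c^\infty(\mathbb C)$, then
$$\int\psi(v)\big(|\partial v|^2-|\bar\partial v|^2\big)=0$$
by Stokes' theorem, since the integrand is the pullback under $v$ of the exact form $\psi\,dx\wedge dy$. The identity extends by density to $v\in W^{1,2}$. It then extends by dominated convergence to $\psi(\zeta)=|\zeta|^{-2}1_{\{|\zeta|>\lambda\}}$. Hence
$$\|\partial v/v\|_{L^2(G)}=\|\bar\partial v/v\|_{L^2(G)}\le k\|\partial v/v\|_{L^2(G)}+a,$$
so both norms are at most $Ka$. Thus $u=\log^+(|v|/\lambda)$ satisfies $\|\nabla u\|_2\le2Ka$, and (4) applies. ∎

In the rest of this section and in §4, the symbol $\lesssim$ hides a factor at most $C(K+s+\frac1{s-2})^C$.

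**Proposition 5.** *If $L=\|D\mu\|_{L^2(\mathbb C)}<\infty$, $2<s<\infty$ and $h\in W^{1,2}(\mathbb C)$, then*
$$\|STh\|_s\lesssim e^{2sK^2L^2}\,[h]_s .$$

*Proof.* We may assume that $\mu$ is Lipschitz. Indeed, mollifications $\mu_n$ of $\mu$ obey the same bounds $k$ and $L$. Their resolvents satisfy $T_nh-Th=T_n(\mu_n-\mu)STh\to0$ in $L^2$, so Fatou's lemma carries the estimate to the limit.

For Lipschitz $\mu$, the operator $T$ preserves $W^{1,2}$, because
$$\|D(\mu S)^nh\|_2\le C\big(k^n\|Dh\|_2+nk^{n-1}\|D\mu\|_\infty\|h\|_2\big).$$
In particular $v=STh$ lies in $W^{1,2}\subset L^s$.

Normalize $[h]_s=\nu:=1/(Ks)$, and set
$$a=L+\nu,\qquad t=1+sK^2a^2\le2+2sK^2L^2 .$$
For $\lambda>0$ split $h=h_0+h_1$, where $\hat h_1=\hat h\,1_{\{|\xi|\le\lambda^{s/2}\}}$, and put $v_i=STh_i$. Then $\|\partial h_1\|_2\le\lambda\nu$. By (1), $\mathcal Hv_1=\partial h_1+v_1\partial\mu$, so $v_1$ satisfies the hypothesis of Lemma 4. Since $t\ge sK^2a^2$, we obtain
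$$|\{|v_1|>e^t\lambda\}|\le e^{-\pi st}\,|\{|v_1|>\lambda\}| .$$

Outside the set $Z=\{|v_0|>\lambda/2\}$ we have $|v-v_1|\le\lambda/2$. Chebyshev's inequality gives $|Z|\le4K^2\lambda^{-2}\|h_0\|_2^2$. Hence $m(\lambda)=|\{|v|>\lambda\}|$ satisfies
$$m(2e^t\lambda)\le e^{-\pi st}\,m(\lambda/2)+8K^2\lambda^{-2}\int_{|\xi|>\lambda^{s/2}}|\hat h|^2 .$$
Multiply by $s\lambda^{s-1}$ and integrate over $\lambda>0$, using Fubini's theorem in the last term:
$$(2e^t)^{-s}\|v\|_s^s\le2^se^{-\pi st}\|v\|_s^s+\frac{8K^2s}{s-2}\,\nu^2 .$$
Since $t\ge1$ and $s>2$, we have $(4e^{-(\pi-1)t})^s\le\frac12$. So the first term on the right is at most half the left side. Therefore
$$\|v\|_s\le2e^t\Big(\frac{16}{s(s-2)}\Big)^{1/s}\lesssim e^{2sK^2L^2}\nu. \qquad ∎$$

## 4. Proof of Theorem 1

Let $q=r$ in case (a) and $q=p$ in case (b). In both cases $S_q\lesssim1$. By the Hölder, Sobolev and Morrey inequalities, $\mu S$ is bounded on $W^{1,q}$. It therefore suffices to prove the a priori estimate for $g\in C_c^\infty(\mathbb C)$.

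Put $v=Sg$ and $h=g-\mu v$. Then $v$ is bounded, $v,h\in W^{1,2}\cap W^{1,q}$, and $v=STh$. Apply Lemma 3 to $v$, with $\phi=\mu$ and $\delta=\kappa$. By (1),
$$\|Dv\|_q\lesssim\|Dh\|_q+\|v\,D\mu\|_q .$$
Since $g=h+\mu v$, it follows that
$$\|g\|_{W^{1,q}}\lesssim\|h\|_{W^{1,q}}+\big\|(|\mu|+|D\mu|)\,v\big\|_q. \tag{5}$$

**(a)** By Hölder's inequality, the last term of (5) is at most $\|\mu\|_{W^{1,2}}\|v\|_s$. Proposition 5 and (2) give $\|v\|_s\lesssim e^{2sK^2L^2}\|Dh\|_r$. This proves (a).

**(b)** Let $M=1+\|\mu\|_{W^{1,p}}$. By (3), the last term of (5) is at most
$$M\|v\|_\infty\lesssim M\tau\|g\|_{W^{1,p}}+M\tau^{-\varepsilon}\|v\|_s .$$
Choose $\tau$, with $1/\tau\lesssim M$, so that the first term is absorbed in (5). Then
$$\|g\|_{W^{1,p}}\lesssim\|h\|_{W^{1,p}}+M^{1+\varepsilon}\|v\|_s. \tag{6}$$

Now write $v=Sh+ST(\mu Sh)$. Since $s\ge p$, we have $\|Sh\|_s+\|Sh\|_\infty\lesssim\|h\|_{W^{1,p}}$. Since $\|\mu\|_{2p/(p-2)}\le1+\|\mu\|_2$, we also have
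$$\|\mu Sh\|_{W^{1,2}}\le\|\mu\|_{W^{1,2}}\|Sh\|_\infty+\|\mu\|_{\frac{2p}{p-2}}\|DSh\|_p\lesssim(1+\|\mu\|_{W^{1,2}})\|h\|_{W^{1,p}} .$$
Proposition 5, applied to $\mu Sh$, gives
$$\|v\|_s\lesssim(1+\|\mu\|_{W^{1,2}})\,e^{2sK^2L^2}\|h\|_{W^{1,p}} .$$
Together with (6), this proves (b). ∎

## 5. Proof of Theorem 2

In this section $\lesssim$ hides a factor at most $\exp(CX^C)$. Functions on $\Omega$, including $\mu$, are extended by zero. Put
$$s=\frac{p^2}{\varepsilon(p-2)},\qquad M=1+\|\Omega\|_{\mathcal B_p}+\|\mu\|_{W^{1,p}(\Omega)} .$$

### Facts about the domain

Let $0<\eta\le\frac12$ and $R=R(\eta)=\exp(-C\Lambda^2/\eta)$. In each disc of radius $R$ centred on $\partial\Omega$, the domain coincides, after a rotation, with $\{y>\gamma(x)\}$ for some $\eta$-Lipschitz $\gamma:\mathbb R\to\mathbb R$.

To see this, note that $|A'|\ge1/\Lambda$ and $\omega(t)\log(1/t)\le\Lambda$. So on the arc $|\zeta-\zeta_0|\le\Lambda R$, the unit tangent stays within $2\Lambda\omega(\Lambda R)\le\eta/2$ of its value at $\zeta_0$. The image of this arc is therefore an $\eta$-Lipschitz graph. The rest of the curve lies outside $B(A(\zeta_0),R)$.

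Taking $\eta=\frac12$ and using $\operatorname{diam}\Omega\le2\Lambda$, we get a Lipschitz atlas in which the number of charts and their inverse size are $\lesssim1$. Two classical extension theorems thus hold with constants $\lesssim1$.

First, extension by reflection is bounded on every $L^q$ and $W^{1,q}$. Morrey's inequality and (3) therefore give $\|u\|_{L^\infty(\Omega)}\lesssim\|u\|_{W^{1,p}(\Omega)}$, as well as
$$|\mu(z)-\mu(z')|\lesssim|z-z'|^{1-2/r}\qquad(z,z'\in\Omega), \tag{7}$$
$$\|u\|_{L^\infty(\Omega)}\lesssim\tau\|u\|_{W^{1,p}(\Omega)}+\tau^{-\varepsilon}\|u\|_{L^s(\Omega)}\qquad(0<\tau\le1). \tag{8}$$

Second, by Gagliardo's theorem [Ga], a function $\beta$ on $\partial\Omega$ is the trace of some $b$ with
$$\|b\|_{W^{1,p}(\Omega)}\lesssim\|\beta\|_{L^p(\partial\Omega)}+\Big(\iint\frac{|\beta(x)-\beta(y)|^p}{|x-y|^p}\,d\ell\,d\ell\Big)^{1/p},$$
whenever the right side is finite. Apply this to $\beta=-\bar N^2$, and compose with the nearest-point projection onto the closed unit disc. We obtain $b$ with
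$$b=-\bar N^2\ \text{ on }\partial\Omega,\qquad|b|\le1,\qquad\|b\|_{W^{1,p}(\Omega)}\lesssim M. \tag{9}$$

### Step 1. Freezing

We claim that for $q\in\{p,s\}$ and $u\in W^{1,q}(\mathbb C)$,
$$\|Du\|_q\lesssim\|\mathcal Hu\|_q+\|u\|_q. \tag{10}$$

Let $\eta=\kappa/(2K)$. By (7) there is $\delta<R(\eta)$, with $1/\delta\lesssim1$, such that $\mu$ oscillates by at most $\eta$ on $B\cap\Omega$ for every open disc $B$ of diameter $\delta$. By Lemma 3 with $\phi(z)=z$, it suffices to show that each such $B$ is good. This is clear if $B$ misses $\partial\Omega$.

Otherwise rotate so that $\Omega\cap B=\{y>\gamma(x)\}\cap B$ with $|\gamma'|\le\eta$. A rotation only multiplies $\mu$ and $\mathcal H$ by unimodular constants. Let $c$ be a value of $\mu$ on $B\cap\Omega$, and put
$$\Psi(z)=z-i\gamma(x),\qquad \Phi_0(z)=\begin{cases}\dfrac{z+c\bar z}{1+c},&y>0,\\[2mm] z,&y\le0,\end{cases}\qquad\Phi=\Phi_0\circ\Psi .$$
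The two linear pieces of $\Phi_0$ fix the real axis and preserve orientation, so $\Phi_0$ is $K$-bilipschitz. The shear $\Psi$ is $2$-bilipschitz, and $|D\Psi-I|\le\eta$. Hence $\Phi$ is $2K$-bilipschitz, and $|D\Phi-(D\Phi_0)\circ\Psi|\le K\eta$. Since $\mu=0$ off $\Omega$, almost everywhere on $B$ we have
$$|\mathcal H\Phi|\le K\eta+1_\Omega\frac{|c-\mu|}{|1+c|}\le2K\eta=\kappa .$$
This proves (10).

### Step 2. The lower order bound

From now on fix $g\in W^{1,p}(\Omega)$, and put $v=Sg$ and $h=g-\mu v$ on $\mathbb C$.

The Cauchy transform $w=g*\frac1{\pi z}$ lies in $W^{1,s}_{\rm loc}$. It satisfies $\bar\partial w=g$ and $\partial w=v$, so $\mathcal Hw=h$. Take a cutoff $0\le\psi\le1$ with $|D\psi|\le1$, equal to $1$ on $\Omega$ and supported in a disc $B_0$ of radius $\lesssim1$. By (10),
$$\|v\|_s\lesssim\|g\|_s\le\|D(\psi w)\|_s\lesssim\|h\|_s+\|w\|_{L^s(B_0)} .$$
Young's inequality gives $\|w\|_{L^s(B_0)}\lesssim\|g\|_2\le K\|h\|_2$. Since $h$ vanishes off $\Omega$, we conclude that
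$$\|v\|_s\lesssim\|h\|_{L^s(\Omega)}. \tag{11}$$

### Step 3. Removing the jump

Set $V=v+bg\in L^p(\mathbb C)$. For $\varphi\in C_c^\infty(\mathbb C)$, the identity $\bar\partial v=\partial g$ and the divergence theorem give
$$\langle\bar\partial V,\varphi\rangle=-\int_\Omega\big(g\,\partial\varphi+bg\,\bar\partial\varphi\big)=\int_\Omega\big(\partial g+\bar\partial(bg)\big)\varphi-\frac12\int_{\partial\Omega}(\bar N+bN)\,g\varphi\,d\ell .$$
The boundary term vanishes by (9). Thus $\bar\partial V$ is an $L^p$ function that vanishes off $\Omega$, and so $V\in W^{1,p}(\mathbb C)$.

Since $v=V-bg$ and $W^{1,p}(\Omega)$ is an algebra, this computation also shows that $S_\Omega$ and $\mu S_\Omega$ are bounded on $W^{1,p}(\Omega)$. In particular $v,h\in W^{1,p}(\Omega)$.

### Step 4. The a priori estimate

Put
$$Y=M\big(\|v\|_{L^\infty(\Omega)}+\|h\|_{W^{1,p}(\Omega)}\big)<\infty .$$
In $\Omega$ we have $V=(1+b\mu)v+bh$. The product rule and (9) give
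$$\|DV-(1+b\mu)Dv\|_{L^p(\Omega)}\lesssim Y. \tag{12}$$
By (1), $\|\mathcal Hv\|_{L^p(\Omega)}\lesssim Y$, so (12) yields $\|\mathcal HV\|_{L^p(\Omega)}\lesssim Y$. Off $\Omega$ we have $\mathcal HV=\bar\partial V=0$. Also $\|V\|_p\lesssim\|g\|_p\lesssim Y$. Hence (10) gives $\|DV\|_p\lesssim Y$.

Now use (12) again, together with $|1+b\mu|\ge1-k\ge1/K$ and $g=h+\mu v$. This gives
$$\|v\|_{W^{1,p}(\Omega)}+\|g\|_{W^{1,p}(\Omega)}\lesssim Y. \tag{13}$$
Finally, (8), (11) and (13) imply
$$Y\lesssim M\tau Y+M\tau^{-\varepsilon}\|h\|_{W^{1,p}(\Omega)}\qquad(0<\tau\le1).$$
Choose $\tau$, with $1/\tau\lesssim M$, so that the first term is absorbed. By (13),
$$\|g\|_{W^{1,p}(\Omega)}\lesssim M^{1+\varepsilon}\,\|(I-\mu S_\Omega)g\|_{W^{1,p}(\Omega)} .$$
The method of continuity completes the proof. ∎
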